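\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\widehat{X}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Span}[1]{\langle#1\rangle}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notaz}[thm]{Notation}
\newtheorem{es}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Identifiability by comparing decompositions]{Identifiability from non defectivity, by comparing decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety $X\subset\p^N$ is $h$-identifiable when a general sum of $h$ of its points can be written as such a sum in only one way. We give an elementary proof of the theorem of Casarotti and Mella that a smooth variety with generically finite $k$-secant map, $k>2\dim X$, is $(k-1)$-identifiable. The proof compares two decompositions directly and uses no structure theory of contact loci. We also show by examples that the statement on tangential weak defectivity from which the theorem was first deduced is false, and so is a later version of the theorem with no bound on $k$.
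\end{abstract}

\maketitle

\section*{Introduction}

Writing a vector as a sum of $h$ points of a variety $X$, for instance a tensor as a sum of rank one tensors, is most useful when the summands are unique. Finiteness of the set of decompositions is much easier to check than uniqueness: by Terracini Lemma it amounts to the linear independence of general tangent spaces. It is therefore valuable to know when finiteness for $h+1$ summands forces uniqueness for $h$.

The usual road to identifiability goes through weak defectivity, \cite{CC1} \cite{Me}, and tangential weak defectivity, \cite{CO}. Using the description of contact loci in \cite{CC2}, Ballico, Bernardi and Chiantini, \cite{BBC}, deduced identifiability from non defectivity with a loss of about $\dim X$ summands. Casarotti and Mella, \cite{CM}, reduced the loss to a single summand. Their argument rests on \cite{CC2} and \cite{BBC}. It treats irreducible contact loci through a map from a Hilbert scheme to a Grassmannian, and reducible ones through limits of contact loci at special points. The later argument of Massarenti and Mella, \cite{MM}, keeps these limits and adds Bronowski's conjecture for curves, which they derive from theorems of Gruson--Lazarsfeld--Peskine and Kaji.

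Here we prove the identifiability theorems announced in the introduction of \cite{CM} without any of these tools. The definitions are recalled in Section~\ref{sec:notation}.

\begin{theorem}
Let $X\subset\p^N$ be a variety that is smooth or, more generally, has generically finite Gauss map. If the $k$-secant map is generically finite and $k>2\dim X$, then $X$ is $(k-1)$-identifiable.
\end{theorem}

\begin{theorem}
Let $X\subset\p^N$ be a variety of dimension $n$ and let $h>n$. If $X$ is neither $(h-1)$-tangentially weakly defective nor $h$-identifiable, then the $(h+1)$-secant map is of fiber type. In particular $X$ is $(h+1)$-defective as soon as $N\geq (h+1)(n+1)-1$.
\end{theorem}

The bound on $N$ is tacit in the introduction of \cite{CM}. An elliptic quartic in $\p^3$, with $h=2$, shows that the last sentence needs it. The application to binary tensors follows as well, and the cases $n=5,6$ no longer require a separate computation.

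\begin{theorem}
For $n\geq5$ and $h<\lfloor\frac{2^n}{n+1}\rfloor$ the Segre variety $(\p^1)^n$ is $h$-identifiable.
\end{theorem}

In \cite{CM} these results are deduced from \cite[Theorem 18]{CM}, the main technical statement of that paper. This is the second theorem above with ``not $h$-identifiable'' weakened to ``$h$-tangentially weakly defective''. \emph{We do not prove that statement, because it is false}, see Example~\ref{es:twd}. Example~\ref{es:id} likewise contradicts \cite[Theorem 1.5]{MM}, which drops the assumption $k>2\dim X$ from the first theorem. We know of no earlier proof that is unaffected by these examples. Numbered references to \cite{CM} and \cite{MM} are to the arXiv versions.

Since contact loci cannot be ruled out, we work with the decompositions themselves. Let $x_1+\dots+x_h=y_1+\dots+y_h$ be general, and expand each $y_j$ along the tangent spaces at the $x_i$. This gives an $h\times h$ array of vectors. If $h+1$ general tangent spaces are independent, then each row has few non zero entries, and two rows with a common zero can be exchanged without changing the pattern of zeros, up to the order of the columns. For large $h$ this forces the array to be diagonal. The ingredients are Terracini Lemma, generic smoothness and the inverse function theorem.

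Section~\ref{sec:main} contains the proof. In Section~\ref{sec:application} we treat binary tensors and give the two examples.

\section{Notation}\label{sec:notation}

The ground field is $\C$. Throughout, $X\subset\p^N=\p(V)$ is an irreducible and reduced projective variety of dimension $n\geq1$. Replacing $\p^N$ by the span of $X$, we assume that $X$ is non degenerate. Let $\X\subset V$ be the affine cone and $m=n+1$ its dimension. For a smooth point $x\in\X$ let $T_x\subset V$ be the tangent space. It contains $x$, and $T_{tx}=T_x$ for $t\neq0$. The word \emph{general} refers to the Zariski topology, and \emph{near} to the Euclidean one.

\begin{dfn}
Let $\sigma:\X^h\to V$ be the sum map and $S_h$ the closure of its image. A \emph{decomposition} of $p\in S_h$ is a point of $\sigma^{-1}(p)$. The $h$-secant map $\pi_h$ of $X$ is \emph{generically finite} if $\dim S_h=hm$, and \emph{of fiber type} otherwise. The variety $X$ is \emph{$h$-defective} if $\dim S_h<\min\{hm,N+1\}$. It is \emph{$h$-identifiable} if a general $p\in S_h$ has a unique decomposition up to order.
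\end{dfn}

The differential of $\sigma$ is the sum map on tangent spaces. This gives Terracini Lemma in the form we need: $\pi_h$ is generically finite if and only if $h$ general spaces $T_{x_i}$ are independent.

Assume that this is the case. Then no proper closed subset of $\X^h$ dominates $S_h$, so \emph{every} decomposition $x=(x_1,\dots,x_h)$ of a general $p\in S_h$ is a general point of $\X^h$. It extends to a holomorphic decomposition $x(q)$ of the points $q\in S_h$ near $p$. Moreover
$$T_pS_h=T_{x_1}\oplus\dots\oplus T_{x_h},$$
and the differential of $x_i(q)$ at $p$ is the projection onto $T_{x_i}$.

\begin{rmk}\label{rmk:lower}
Every variety is $1$-identifiable. If $X$ is $h$-identifiable and $b\leq h$, then a sum of $b$ general vectors of $\X$ has no other expression as a sum of at most $b$ vectors of $\X$. To see this, pad with zeros and add $h-b$ general vectors to both expressions.
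\end{rmk}

\begin{dfn}
Let $x_1,\dots,x_h\in\X$ be general and $M=T_{x_1}+\dots+T_{x_h}$. We write $\gamma_h$ for the dimension at $[x_1]$ of the \emph{contact locus} $\{[x]\in X_{\rm reg}: T_x\subset M\}$. The variety $X$ is \emph{$h$-twd} (tangentially weakly defective) if $\gamma_h>0$.
\end{dfn}

Clearly $\gamma_h\leq\gamma_{h+1}\leq n$, and $\gamma_h<n$ if $\pi_h$ is not dominant, that is if $S_h\neq V$. The condition $\gamma_1=0$ means that the Gauss map is generically finite. It holds for every smooth $X$ that is not a linear space, \cite{GH} \cite[Chapter I]{Za}.

We measure contact loci with the second fundamental form, \cite{GH}. This is the symmetric bilinear map $\II_x:T_x\times T_x\to V/T_x$ given by the second derivatives of a local parameterization of $\X$. If $x(t)$ is an arc in $\X_{\rm reg}$ and $w(t)\in T_{x(t)}$, then
\begin{equation}\label{eq:II}
\dot w\equiv\II_x(\dot x,w)\mod T_x.
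\end{equation}
Set
$$K(x_1;x_2,\dots,x_h):=\{v\in T_{x_1}:\II_{x_1}(v,T_{x_1})\subset M/T_{x_1}\}.$$
By Equation~\eqref{eq:II} this is the kernel of the differential, at $x_1$, of the map $x\mapsto T_x+T_{x_2}+\dots+T_{x_h}$ to the Grassmannian. Near $x_1$ the fiber of this map is the cone over the contact locus. Generic smoothness then gives
$$\dim K(x_1;x_2,\dots,x_h)=\gamma_h+1.$$

\section{Relation between two decompositions}\label{sec:main}

From here to the end of the proof of Theorem~\ref{thm:main} we assume that
\begin{center}
\emph{$h\geq2$ and $\pi_{h+1}$ is generically finite.}
\end{center}
We first record what the extra point says about the spaces $K$. The device of intersecting two spans of tangent spaces that differ in one point is taken from \cite[Lemmas 16 and 20]{CM}. Point b) sharpens the growth of $\gamma_h$ found there and in \cite[Lemma 3.5]{BBC}.

\begin{lem}\label{lem:K}
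Let $x_1,\dots,x_h\in\X$ be general and $K=K(x_1;x_2,\dots,x_h)$. Then:
\begin{itemize}
\item[a)] $\II_{x_1}(K,K)=0$,
\item[b)] $2\gamma_h\leq\gamma_{h-1}+\gamma_{h+1}$,
\item[c)] if $\gamma_{h-1}=0$ then $2\gamma_h<n$.
\end{itemize}
\end{lem}

\begin{proof}
Take a further general point $x_h'$ and set
$$K'=K(x_1;x_2,\dots,x_{h-1},x_h'),\qquad L=T_{x_1}+\dots+T_{x_{h-1}}.$$
The $h+1$ tangent spaces are independent, so $(L+T_{x_h})\cap(L+T_{x_h'})=L$. Since $\II$ is symmetric, this yields
$$K\cap K'=K(x_1;x_2,\dots,x_{h-1}),\qquad \II_{x_1}(K,K')\subset L/T_{x_1}.$$
When $x_h'$ tends to the general point $x_h$, the space $K'$ tends to $K$. Hence $\II_{x_1}(K,K)\subset L/T_{x_1}$. The same holds if any other of $x_2,\dots,x_h$ is omitted in place of $x_h$, and the resulting spaces $L$ intersect in $T_{x_1}$. This proves a).

The space $K+K'$ has dimension $2\gamma_h-\gamma_{h-1}+1$ and lies in $K(x_1;x_2,\dots,x_h,x_h')$. This proves b).

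We have also shown that $\II_{x_1}(K+K',K+K')\subset L/T_{x_1}$. So $K+K'=T_{x_1}$ would give $\gamma_{h-1}=n$. If $\gamma_{h-1}=0$ we therefore have $2\gamma_h+1\leq n$.
\end{proof}

The next lemma says that identifiability survives a tangential projection. Its proof is the familiar ``no small subgroups'' argument of Lie theory.

\begin{lem}\label{lem:proj}
Assume that $X$ is $(h-1)$-identifiable and let $(u,z)\in\X^{h-1}\times\X$ be general. If $u'\in\X^{h-1}$ satisfies $\sigma(u')-\sigma(u)\in T_z$, then $u'$ is a permutation of $u$.
\end{lem}

\begin{proof}
The morphism $(v,w)\mapsto(w,\sigma(v)\bmod T_w)$, from $\X^{h-1}\times\X_{\rm reg}$ to the normal bundle of $\X_{\rm reg}$, is generically finite onto its image. So $(u,z)$ and $(u',z)$ lie on sheets of an unramified covering. Passing from the first sheet to the second gives local biholomorphisms $g_w$ of $\X^{h-1}$, defined near $u$ and holomorphic in $w$ near $z$, with
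$$g_z(u)=u',\qquad\sigma(g_w(v))-\sigma(v)\in T_w.$$

For general $(w,w')$ the sum map $\X^{h-1}\to V/(T_w+T_{w'})$ is generically finite onto its image, of a fixed degree $d$. Its fibers are preserved by $f=g_{w'}^{-1}\circ g_w$, and $f$ tends to the identity as $(w,w')$ tends to $(z,z)$. Fix a small coordinate ball $B$ centered at $u$. For $w,w'$ close to $z$ we have $f(B)\subset 2B$, and the iterates $f,\dots,f^d$ are defined on $2B$ and satisfy $\|Df^l-{\rm id}\|<1$ there. If $v\in B$ and $e=f(v)-v\neq0$, then
$$|f^{l+1}(v)-f^l(v)-e|<|e|\qquad\text{for }0\leq l<d.$$
Each step thus has positive real scalar product with $e$, and $v,f(v),\dots,f^d(v)$ are $d+1$ distinct points of one fiber. This is impossible for general $v$, so $f$ is the identity on $B$.

By continuity $g_w(u)=u'$ for all $w$ near $z$. Hence $\sigma(u')-\sigma(u)\in T_w\cap T_{w'}=0$ for general $w,w'$ near $z$, and $(h-1)$-identifiability concludes the proof.
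\end{proof}

We can now compare two decompositions.

\begin{notaz}\label{not:pair}
Let $x$ and $y$ be decompositions of a general $p\in S_h$. Set
$$M=T_pS_h=\bigoplus T_{x_i}=\bigoplus T_{y_j},$$
and let $Q_i:M\to T_{x_i}$ be the projections of the first direct sum. The \emph{support} of $y_j$ is the non empty set
$$A_j=\{i:Q_iy_j\neq0\}.$$
Let $\cZ$ be the irreducible component through $(x,y)$ of $\{(\xi,\eta)\in\X^h\times\X^h:\sigma(\xi)=\sigma(\eta)\}$. Near $(x,y)$ it consists of the pairs $(x(q),y(q))$. Only finitely many components can occur as $\cZ$, and each is generically finite over $S_h$. So we may assume that the rank of every subfamily of the vectors $Q_iy_j$, regarded as a function on $\cZ$, takes its generic value at all points of $\cZ$ over $p$. All our conditions on $p$ are open, so what we prove for $p$ also holds for $q$ near $p$.
\end{notaz}

Moving $p$ in the span of one decomposition is the standard way to produce contact loci, see \cite{CO} and \cite[Proposition 14]{CM}. Under our assumption the other decomposition moves linearly.

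\begin{lem}\label{lem:linear}
The vector $Q_iy_j$ belongs to $K(x_i;(x_l)_{l\neq i})$. For small $\rho\in\Span{y_1,\dots,y_h}$ we have
$$x_i(p+\rho)=x_i+Q_i\rho.$$
In particular $x_i+Q_i\rho\in\X$ for every $\rho\in\Span{y_1,\dots,y_h}$.
\end{lem}

\begin{proof}
Regard $x_i(p+\sum a_jy_j)$ as a function of $a$ near $0$, and write $\partial_j=\partial/\partial a_j$. The tangent space to $S_h$ at $\sum(1+a_j)y_j$ is always $M$, so the spaces $T_{x_i}$ always sum to $M$. By Equation~\eqref{eq:II}, $\partial_jx_i\in K(x_i;(x_l)_{l\neq i})$ for every $a$. At $a=0$ this is the first assertion.

Lemma~\ref{lem:K} a) and Equation~\eqref{eq:II} now give $\partial_j\partial_kx_i\in T_{x_i}$. On the other hand $\sum_i\partial_j\partial_kx_i=0$, because $\sum_i x_i$ is affine in $a$. The spaces $T_{x_i}$ are independent, so all second derivatives vanish.
\end{proof}

Next we let $\rho$ go to infinity. This turns some of the summands $y_j$ into tangent vectors, as in the degeneration of secant maps to tangential projections of \cite{CR}.

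Fix $\rho=\sum a_jy_j$ and a set $U$ of indices with $Q_i\rho=0$ for all $i\in U$. Write $x_U=(x_i)_{i\in U}$ and $c=p-\sum_{i\in U}x_i$. Define
$$Y_j^\eps=\X-a_jy_j/\eps\quad\text{for }\eps\neq0,\qquad
Y_j^0=\begin{cases}T_{y_j}&\text{if }a_j\neq0,\\ \X&\text{if }a_j=0.\end{cases}$$
These are the fibers of an algebraic family over $\C$. When $a_j\neq0$ its equations in $(u,\eps)\in V\times\C$ are the polynomials $F(a_jy_j+\eps u)/\eps$, for $F$ in the ideal of $\X$. Consider
$$\cF=\Big\{(x',u,\eps)\in\X^U\times V^h\times\C:\ u_j\in Y_j^\eps,\ \ \sum_ju_j=\sum_{i\in U}x_i'+c\Big\}$$
and its projection $\theta:\cF\to\X^U\times\C$. For $\eps\neq0$ set $\Phi(x',u,\eps)=(\xi,\eta)$, where
$$\xi_i=x_i'\ \ (i\in U),\qquad\xi_i=x_i+Q_i\rho/\eps\ \ (i\notin U),\qquad\eta_j=u_j+a_jy_j/\eps.$$
By Lemma~\ref{lem:linear}, both $\xi$ and $\eta$ are decompositions of $\sum x_i'+c+\rho/\eps$.

\begin{lem}\label{lem:limit}
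The map $\theta$ is a local isomorphism at $o=(x_U,y,0)$. The irreducible component $\cW$ of $\cF$ through $o$ contains the line $\ell=\{(x_U,y,\eps):\eps\in\C\}$, and $\Phi$ maps $\cW\cap\{\eps\neq0\}$ into $\cZ$.
\end{lem}

\begin{proof}
The line $\ell$ lies in $\cF$. For $\eps=0$, and for large $|\eps|$, the tangent space to $Y_j^\eps$ at $y_j$ is $T_{y_j}$. These spaces are independent. So at the corresponding points of $\ell$ the differential of $\theta$ is injective, and $\theta$ is a local embedding.

For $x'$ near $x_U$ and $|\eps|$ large, $\xi$ is near $x$. Hence
$$u_j=y_j(\sigma(\xi))-a_jy_j/\eps$$
defines a local section of $\theta$. It passes through an open piece of $\ell$, and $\Phi$ maps it into $\cZ$. Therefore $\ell$ lies in a component $\cW$ of dimension $\dim\X^U+1$ that $\Phi$ maps into $\cZ$. At $o\in\cW$ the map $\theta$ embeds $\cF$ in a manifold of that same dimension, so it is a local isomorphism.
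\end{proof}

We use this twice. With one index in $U$ it shows that few of the $Q_iy_j$ are non zero. The dimension count is the one behind the concavity of dimensions of iterated joins, see \cite{Ad}.

\begin{lem}\label{lem:sparse}
Each index $i$ belongs to $A_j$ for at most $\gamma_h+1$ values of $j$.
\end{lem}

\begin{proof}
Take $i=1$. Let $J$ be the set of indices that occur with non zero coefficient in some linear relation among $Q_1y_1,\dots,Q_1y_h$. We show that $Q_1y_j=0$ for $j\in J$. This is enough, since the remaining vectors are independent and, by Lemma~\ref{lem:linear}, lie in a space of dimension $\gamma_h+1$.

Set $M_J=\sum_{j\in J}T_{y_j}$. Let $\Sigma$ be the closure of $M_J+S_{h-|J|}$, where $S_0=0$, so that $\dim\Sigma\leq hm$. A general relation gives $\rho=\sum a_jy_j$ with $Q_1\rho=0$ and with $a_j\neq0$ exactly for $j\in J$. Lemma~\ref{lem:limit}, for $U=\{1\}$ and $\eps=0$, shows that $x'+p-x_1\in\Sigma$ for $x'$ near $x_1$, and hence for all $x'\in\X$.

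Let $P$ be the manifold of points $q\in S_h$ near $p$ with $y_j(q)\in\C y_j$ for all $j\in J$. Neither $J$ nor $\Sigma$ changes if $p$ is replaced by $q\in P$. Thus
$$x'+q-x_1(q)+w\in\Sigma\qquad\text{for all }(x',q,w)\in\X\times P\times M_J.$$
At $(x',p,0)$, with $x'$ general, the differential of this map has image $T_{x'}+L$, where
$$L=M_J+({\rm id}-Q_1)T_pP\subset M.$$
The image has dimension at most $hm$. Since $\pi_{h+1}$ is generically finite, $T_{x'}\cap M=0$, and so $\dim L\leq(h-1)m$. On the other hand $T_pP=\Span{y_j}_{j\in J}+\sum_{j\notin J}T_{y_j}$, whence $L+T_{x_1}=M$. It follows that $L\cap T_{x_1}=0$. For $j\in J$ we have $y_j\in M_J\cap T_pP$, and therefore
$$Q_1y_j=y_j-({\rm id}-Q_1)y_j\in L\cap T_{x_1}=0.$$
This proves the lemma.
\end{proof}

With two indices in $U$ we obtain a symmetry of the supports.

\begin{lem}\label{lem:swap}
Assume that $X$ is $(h-1)$-identifiable. If some support contains neither $i$ nor $l$, then the transposition $(i\,l)$ preserves the set $\cA=\{A_1,\dots,A_h\}$.
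\end{lem}

\begin{proof}
We may assume that $\{i,l\}=\{1,2\}$ and $Q_1y_h=Q_2y_h=0$. Apply Lemma~\ref{lem:limit} to $\rho=y_h$ and $U=\{1,2\}$. The exchange $\iota$ of $x_1'$ and $x_2'$ is an automorphism of $\cF$, and so is every permutation of $u_1,\dots,u_{h-1}$.

The set $\cW\cap\{\eps=0\}$ dominates $\X^2$, and hence so does $\iota\cW\cap\{\eps=0\}$. Thus, for general $x'$ near $x_U$, the fiber $\theta^{-1}(x',0)$ meets $\iota\cW$. It also contains a point $\omega\in\cW$ near $o$. This fiber is the set of solutions of
$$u_1+\dots+u_h=x_1'+x_2'+c,\qquad u_1,\dots,u_{h-1}\in\X,\quad u_h\in T_{y_h}.$$
By Lemma~\ref{lem:proj} all its points are obtained from $\omega$ by permuting $u_1,\dots,u_{h-1}$. So $\omega\in\nu\iota\cW$ for one such permutation $\nu$. As $\cF$ is smooth at $\omega$, we get $\nu\iota\cW=\cW$.

Now apply $\Phi$ to the line $\nu\iota\ell\subset\cW$ and let $\eps$ tend to infinity. We find that
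$$\big((x_2,x_1,x_3,\dots,x_h),\ \nu y\big)\in\cZ.$$
The supports of this pair are the sets $(1\,2)A_j$, in some order. It is a point of $\cZ$ over $p$, so by Notation~\ref{not:pair} it has the same supports as $(x,y)$.
\end{proof}

The main result now follows by counting.

\begin{thm}\label{thm:main}
Let $X\subset\p^N$ be an irreducible and reduced variety. Assume that:
\begin{itemize}
\item[a)] $\pi_{h+1}$ is generically finite,
\item[b)] $X$ is $(h-1)$-identifiable,
\item[c)] $h\geq2\gamma_h+2$.
\end{itemize}
Then $X$ is $h$-identifiable.
\end{thm}

\begin{proof}
Let $x,y$ be as in Notation~\ref{not:pair} and set $D_i=\{j:i\in A_j\}$. Lemma~\ref{lem:sparse} gives $|D_i|\leq h/2$. Let $I$ consist of $1$ and of the indices $i$ such that $(1\,i)$ preserves $\cA$.

Suppose first that $I=\{1,\dots,h\}$, so that every permutation preserves $\cA$. Since $\sum|A_j|=\sum|D_i|\leq h^2/2$, some support has $d$ elements with $1\leq d\leq h/2$. Then all subsets with $d$ elements are supports. Hence $\binom hd\leq h$, which forces $d=1$. After reordering $y$ we have $A_j=\{j\}$ for all $j$, that is $y_j\in T_{x_j}$. Therefore $x_j=Q_jp=y_j$.

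Otherwise take any $i\in I$ and any $l\notin I$. The transposition $(i\,l)$ does not preserve $\cA$, so $D_i\cup D_l=\{1,\dots,h\}$ by Lemma~\ref{lem:swap}. Thus $D_i$ and $D_l$ are complementary sets with $h/2$ elements. It follows that $D_i=D_1$ for all $i\in I$, and that $D_l$ is the complement of $D_1$ for all $l\notin I$. Hence
$$\sum_{i\in I}x_i=\sum_{i\in I}\sum_{j\in D_1}Q_iy_j=\sum_{j\in D_1}y_j,
\qquad\sum_{i\notin I}x_i=\sum_{j\notin D_1}y_j.$$
In each identity both sides are sums of fewer than $h$ general vectors of $\X$. Remark~\ref{rmk:lower}, applied to the longer side, shows that $y$ is a permutation of $x$.
\end{proof}

The first two theorems of the introduction are obtained by checking c) with Lemma~\ref{lem:K}.

\begin{cor}\label{cor:smooth}
Assume that $X$ is smooth or not $1$-twd, and that $\pi_k$ is generically finite. If $k>2n$, or if $k\geq2n$ and $\pi_k$ is not dominant, then $X$ is $h$-identifiable for every $h<k$.
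\end{cor}

\begin{proof}
Since $k\geq2$, the variety $X$ is not a linear space, so $\gamma_1=0$. In both cases $2\gamma_k\leq k-1$. By Lemma~\ref{lem:K} b) the sequence $\gamma_1,\dots,\gamma_k$ is convex. For $1<h<k$ this gives
$$\gamma_h\leq\frac{h-1}{k-1}\,\gamma_k\leq\frac{h-1}2.$$
If $\gamma_h=(h-1)/2$ the sequence would be linear of slope $1/2$, which is impossible for integers. Hence $h\geq2\gamma_h+2$, and Theorem~\ref{thm:main} applies successively to $h=2,\dots,k-1$.
\end{proof}

\begin{cor}\label{cor:twd}
Assume that $h>n$, that $X$ is not $(h-1)$-twd, and that $\pi_{h+1}$ is generically finite. Then $X$ is $h$-identifiable.
\end{cor}

\begin{proof}
We have $\gamma_j=0$ for $j<h$, and $2\gamma_h+2\leq n+1\leq h$ by Lemma~\ref{lem:K} c). Apply Theorem~\ref{thm:main} successively to $2,\dots,h$.
\end{proof}

\section{Application to binary tensors and two examples}\label{sec:application}

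When the second fundamental form is known, Lemma~\ref{lem:K} a) bounds $\gamma_h$ directly. We illustrate this on products of lines, whose identifiability was studied in \cite{BC}, \cite{BBC} and \cite{CM}.

\begin{thm}
Let $X$ be the Segre embedding of $(\p^1)^n$, with $n\geq5$, and let $k=\lfloor\frac{2^n}{n+1}\rfloor$. Then $X$ is $h$-identifiable for every $h<k$.
\end{thm}

\begin{proof}
By \cite[Theorem 4.1]{CGG} no secant variety of $X$ is defective, so $\pi_k$ is generically finite. Write $x=e_1\otimes\dots\otimes e_n$ and complete each $e_a$ to a basis $e_a,e_a'$. Let $v_a$, respectively $v_{ab}$, be obtained from $x$ by priming the factor $a$, respectively the factors $a$ and $b$. For $v=t_0x+\sum t_av_a\in T_x$ we have
$$\II_x(v,v)=2\sum_{a<b}t_at_bv_{ab},$$
and the $v_{ab}$ are independent modulo $T_x$. A subspace on which $\II_x$ vanishes therefore lies in one of the planes $\Span{x,v_a}$. Lemma~\ref{lem:K} a) gives $\gamma_{k-1}\leq1$. Since $\gamma_1=0$, convexity gives $\gamma_h=0$ for $h<k-1$. Finally $k-1\geq4$, so Theorem~\ref{thm:main} applies successively to $h=2,\dots,k-1$.
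\end{proof}

We end with the two examples, which are independent of Section~\ref{sec:main}. In both, $f$, $g$ and $z$ denote the curves $t\mapsto(1,t,t^2,\dots)$ in vector spaces $F$, $G$ and $Z$. By Hermite interpolation, the vectors $f^{(l)}(t_i)$ with $0\leq l<r_i$ are independent when the $t_i$ are distinct and $\sum r_i\leq\dim F$. The same holds for $g$ and $z$.

\begin{es}\label{es:twd}
\emph{For every $k\geq4$ there is a non degenerate threefold $X\subset\p^{4k+3}$ that is $k$-twd, is not $(k-1)$-twd, and has $\pi_{k+1}$ generically finite.}

Let $V=F\oplus Z$ with $\dim F=3k+3$ and $\dim Z=k+1$. Let $\X$ be the closure of the set of vectors
$$\alpha f(t)+\beta\big(f'(t)+z''(t)\big)+\delta z(t).$$
The tangent space at a general point is
$$T=\Span{f,\ f'+z'',\ z,\ \beta(f''+z''')-\alpha z''+\delta z'}.$$
It projects onto $\Span{f,f',f''}\subset F$ with kernel $\Span{z}$. Hence $k+1$ general tangent spaces are independent and span $V$.

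Let $M$ be the sum of the tangent spaces at $h\leq k$ general points, with parameters $(t_i,\alpha_i,\beta_i,\delta_i)$. Then $M\cap Z=\Span{z(t_1),\dots,z(t_h)}$. Consider a point near the first one, scaled so that $\beta=\beta_1$. If its tangent space lies in $M$, then projecting to $F$ gives $t=t_1$. For $t=t_1$ the inclusion holds if and only if
$$(\alpha_1-\alpha)z''(t_1)+(\delta-\delta_1)z'(t_1)\in\Span{z(t_1),\dots,z(t_h)}.$$
For $h=k-1$ the $k+1$ vectors involved are independent, so $(\alpha,\delta)=(\alpha_1,\delta_1)$. For $h=k$ this is one non trivial linear condition on $(\alpha,\delta)$. Thus $\gamma_{k-1}=0$ and $\gamma_k=1$.
\end{es}

\begin{rmk}
The components of the $k$-contact locus through the $k$ points are $k$ lines. So the example contradicts \cite[Lemma 17 and Theorem 18]{CM}. For $k\geq6$ it also contradicts the last non twd assertion in \cite[Corollary 22]{CM}. The proof of that lemma needs two limits of contact loci, called there $\Gamma_w^1$ and $\Gamma_z^2$, to be distinct. In the example both are the line $\beta=0$ in a plane $t=\text{const}$. The threefold is nevertheless $k$-identifiable, by Corollary~\ref{cor:twd}.
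\end{rmk}

The statement of \cite[Theorem 1.5]{MM} is that a variety with generically finite Gauss map and generically finite $\pi_{h+1}$ is $h$-identifiable, for every $h$. As observed in \cite{MM}, secant varieties are not identifiable because their summands can be regrouped, but their Gauss map is degenerate. The same is true of joins. We twist a join so that the regrouping survives and the Gauss map becomes generically finite.

\begin{es}\label{es:id}
\emph{There is a non degenerate fourfold $X\subset\p^{14}$ that is not $1$-twd, has $\pi_3$ generically finite, and is not $2$-identifiable.}

Let $V=F\oplus G\oplus Z$ with $\dim F=\dim G=6$ and $\dim Z=3$. Let $\X$ be the closure of the image of
$$\phi(s,t,\alpha,\beta,\delta)=\alpha\big(f(s^2)+sz'(t)\big)+\beta z(t)+\delta g(t).$$
The tangent space at a general point is
$$T=\Span{f+sz',\ 2sf'+z',\ z,\ g,\ \alpha sz''+\beta z'+\delta g'},$$
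where $f$ and $f'$ are evaluated at $s^2$. It projects onto $\Span{f,f'}\oplus\Span{g,g'}$ with kernel $\Span z$. Hence three general tangent spaces are independent and span $V$. The projection of $T$ determines $s^2$ and $t$, and then $T\cap(G\oplus Z)$ determines $(\alpha s:\beta:\delta)$. So the Gauss map is generically finite.

The conic $z$ satisfies $z'(t_1)+z'(t_2)=2\big(z(t_1)-z(t_2)\big)/(t_1-t_2)$. With $\lambda=2(\alpha_1s_1+\alpha_2s_2)/(t_1-t_2)$ this gives
\begin{multline*}
\phi(s_1,t_1,\alpha_1,\beta_1,\delta_1)+\phi(s_2,t_2,\alpha_2,\beta_2,\delta_2)\\
=\phi(-s_1,t_2,\alpha_1,\beta_2-\lambda,\delta_2)+\phi(-s_2,t_1,\alpha_2,\beta_1+\lambda,\delta_1).
\end{multline*}
Projecting to $F\oplus G$ shows that the two decompositions are different. Thus some lower bound on the number of summands is necessary in Corollaries~\ref{cor:smooth} and~\ref{cor:twd}. We do not know whether one is necessary for smooth varieties.
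\end{es}

\end{document}
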